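\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}

\begin{center}
{\large \bf Spin glass with partially annealed, partially asymmetric bonds:\\
exact adiabatic solution and true stability.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{{\bf Abstract}}
We study the two-spin spherical spin glass at temperature $T$ whose asymmetric
bonds move slowly in contact with a second thermostat at temperature $T_J$.
The adiabatic limit of the mean-field dynamics is solved for partial as well as
full asymmetry, on the time scale of the spins and on that of the bonds.
The slow dynamics closes on one ordinary differential equation, and any
asymmetry makes the transition first order. For fully asymmetric bonds the
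solution corrects the known equation for the order parameter: at small
$n=T/T_J$ the spin glass appears at $T_c\simeq n$ rather than at
$T_c\sim n^{1/3}$. We also prove, directly for the system of $N$ spins, that at
low temperature the ordered phase is truly stable: the stationary probability
of the paramagnet is exponentially small in $N$.

\newpage

A macroscopic system that violates detailed balance has no Gibbs distribution
to rely on. Its stationary phases must be extracted from the equations of
motion. When two of them are locally stable, there is no ready free energy to
tell which one prevails and which is only metastable. Both difficulties are met
in models of neural networks, where the connections are asymmetric and change
slowly under the action of the neurons.

Here we address them for the mean-field spherical spin glass. Crisanti and
Sompolinsky \cite{cs} showed that with frozen two-spin bonds any random
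asymmetry removes the spin-glass phase at nonzero temperature; the resulting
stationary state has recently been studied in detail in \cite{garces}. Glassy
behavior can survive for multispin interactions \cite{cklp}, or when the
nonreciprocal coupling acts between two symmetric systems
\cite{lorenzana,auffinger}. Slowly moving symmetric bonds were introduced by
Horner \cite{horner} and were given their own temperature in \cite{cps,dfm}.
For the symmetric spherical model, Ref.~\cite{ans} obtained the phase diagram
and a generalized fluctuation-dissipation relation, and noted that the order is
lost at very long observation times.

Allahverdyan and Saakian \cite{as} combined the two ingredients. For fully
asymmetric, partially annealed bonds they found a first-order transition to a
spin glass. They left open its true stability and the case of partial
asymmetry. Related models have been studied since. A linear system whose bonds
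fluctuate without feedback from the spins is solved in \cite{ferraro}. Networks
with Hebbian feedback added to frozen bonds are treated in \cite{clark,hara}.
In particular, Clark and Abbott \cite{clark} found a first-order transition to
an active state, and observed in simulations that its lifetime grows
exponentially with the size. To our knowledge the two questions of \cite{as}
have remained open.

We solve the partially asymmetric model and prove true stability at low
temperature. We also find that the equation of state of \cite{as} must be
changed. Its derivation keeps the correlation function at its plateau over the
whole memory time of the bonds, whereas the plateau decays on just this time.
Our solution rests on the two standard steps of the field, the large-$N$
equations and the separation of time scales. The proof of true stability uses
neither of them.

Let $x=\sigma/\sqrt N$ be the unit vector of the spins, and let
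$M=\bt\sqrt{2/N}\,J$ be the matrix of the bonds, with $\bt=1/T$. In the It\^o
form the Langevin equations are
\begin{equation}
\label{spin}
dx=\left[PMx-(1-1/N)x\right]dt+\sqrt{2/N}\,P\,dW,\qquad P=1-xx^{\top},
\end{equation}
\begin{equation}
\label{bond}
dM=\al\,(k\,xx^{\top}-M)\,dt+\bt\sqrt{2\al/N}\,dB,\qquad k=n\bt^2 .
\end{equation}
Here $n=T/T_J$, $1/\al$ is the relaxation time of the bonds, and $W$, $B$ are
independent Wiener processes with
$$
\langle dW_idW_j\rangle=\delta_{ij}dt,\qquad
\langle dB_{ij}dB_{i'j'}\rangle=
(\delta_{ii'}\delta_{jj'}+\eta\,\delta_{ij'}\delta_{ji'})dt .
$$
The bonds are symmetric for $\eta=1$. For $\eta=0$ we have the model of
\cite{as}.\footnote{In the notation of \cite{as}, $\tau=1$, $v=T_J$ and
$\al=2/\tau_J$. The relative sign of the two interaction terms is the one used
in the mean-field equations of that paper.}
We take $0\le\eta<1$ unless stated otherwise.

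For $N\to\infty$ the Gaussian part of the bonds is averaged in the generating
functional, as in \cite{cs,ans,as}. The correlation function $C$ and the
response $G$ to a force added to the equation for $\sigma$ obey, for $t>t'$,
\begin{eqnarray}
\label{mfC}
(\partial_t+r)C(t,t')&=&\int_{-\infty}^{t}d\bar t\,\Sigma(t,\bar t)C(\bar t,t')
+\int_{-\infty}^{t'}d\bar t\,D(t,\bar t)G(t',\bar t),\\
\label{mfG}
(\partial_t+r)G(t,t')&=&\int_{t'}^{t}d\bar t\,\Sigma(t,\bar t)G(\bar t,t'),
\end{eqnarray}
\begin{equation}
\label{kern}
D=\bt^2e^{-\al|t-t'|}C,\qquad \Sigma=n\al D+\eta\bt^2e^{-\al(t-t')}G .
\end{equation}
The multiplier $r(t)$ enforces $C(t,t)=1$, and $G(t+0,t)=1$. All coefficients
on the right-hand sides are non-negative, and $r$ can be removed by an
integrating factor. Hence a dynamics started from spins independent of the
bonds keeps $C\ge0$, $G\ge0$. We consider solutions with this property.

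In the {\it adiabatic limit} $\al\to0$ we separate the fast and slow parts in
the usual way \cite{horner,bbk},
\begin{equation}
\label{sep}
C=C_f(t-t')+Q(\al t,\al t'),\qquad G=G_f(t-t')+\al R(\al t,\al t').
\end{equation}
Stationarity is not assumed: $r$, the fast functions and the Edwards-Anderson
parameter $q=Q(\theta,\theta)$ may depend on the slow time $\theta=\al t$.

For $t-t'\sim1$ the slow parts contribute only constants, which can be
subtracted. What remains are the equations for frozen bonds \cite{cs},
\begin{equation}
\label{fast}
\frac1{G_f(\omega)}+\eta\bt^2G_f(\omega)=r+i\omega,\qquad
C_f(\omega)=\frac{2}{|G_f(\omega)|^{-2}-\bt^2}.
\end{equation}
We put $g=G_f(\omega=0)$ and $y=\bt g$, so that
\begin{equation}
\label{ry}
r=1/g+\eta\bt^2g=\bt\,(1/y+\eta y).
\end{equation}
Positivity of $C_f(\omega)$ requires $y\le1$. With
$|G_f(\omega)|^{-2}=\bt^2\rho$, the real and imaginary parts of the first
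equation in (\ref{fast}) give
$$
\frac{r^2}{(\rho+\eta)^2}+\frac{\omega^2}{(\rho-\eta)^2}=\frac{\bt^2}{\rho}.
$$
The spherical constraint is $1-q=\int d\omega\,C_f(\omega)/2\pi$. Integrating
by parts and substituting $\rho=1/(y^2s)$, we get $1-q=Tf(y)$, where
\begin{equation}
\label{f}
f(y)=\frac{2y}{\pi}\int_0^1ds\,\sqrt{\frac{(1-s)(1-\eta^2y^4s)}{s}}\;
\frac{1-\eta y^2s}{(1+\eta y^2s)(1-y^2s)^2}.
\end{equation}
This function is increasing, because $|\omega|$ at fixed $\rho$ grows when $r$
decreases. It behaves as $y$ at small $y$ and diverges at $y=1$. Thus $y<1$ at
any nonzero temperature. For $\eta=0$ we have $f=y/\sqrt{1-y^2}$.

Next we take $t-t'\sim1/\al$. The time derivatives in (\ref{mfC}), (\ref{mfG})
are now negligible, and $G_f$ acts as a delta function of weight $g$. Using
(\ref{ry}) we obtain, for $s\le\theta$,
\begin{eqnarray}
\frac{Q(\theta,s)}{g(\theta)}&=&\int_{-\infty}^{\theta}du\,S(\theta,u)Q(u,s)
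+\bt^2e^{s-\theta}g(s)Q(\theta,s)\nonumber\\
\label{slowQ}
&&+\,\bt^2\int_{-\infty}^{s}du\,e^{u-\theta}Q(\theta,u)R(s,u),\\
\label{slowR}
\frac{R(\theta,s)}{g(\theta)}&=&g(s)S(\theta,s)
+\int_s^{\theta}du\,S(\theta,u)R(u,s),
\end{eqnarray}
where $S(\theta,u)=\bt^2e^{u-\theta}[\,nQ(\theta,u)+\eta R(\theta,u)\,]$.

These equations can be solved without an ansatz. We require only that $Q>0$ and
$R\ge0$ be continuous and bounded, together with their
$\theta$-derivatives.\footnote{In a stationary state $Q>0$ follows from
$Q\ge0$ and $q>0$. Indeed, (\ref{slowQ}) gives
$Q(\theta)\ge gk\int_0^\theta du\,e^{-u}Q(u)Q(\theta-u)$, so that $Q$ cannot
have a first zero.}
Fix $\theta$ and regard $\phi(s)=(Q(\theta,s),R(\theta,s))$ as a two-component
function of $s$. The factors $Q(u,s)$, $R(u,s)$, $R(s,u)$ and $g(s)$ are
regarded as given coefficients. Then (\ref{slowQ}), (\ref{slowR}) form a linear
eigenvalue problem,
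\begin{equation}
\label{eig}
\phi=(U+V)\phi,\qquad
U(s)=y(\theta)y(s)e^{s-\theta}\begin{pmatrix}1&0\\ n&\eta\end{pmatrix},
\end{equation}
where $V$ collects the integral terms. If (\ref{slowQ}), (\ref{slowR}) are
multiplied by $e^\theta$, their right-hand sides depend on $\theta$ only
through $\phi$ and the upper limits of integration. The derivative with respect
to these limits is $e^\theta S(\theta,\theta)\phi$. Therefore
\begin{equation}
\label{der}
(1-U-V)\,\partial_\theta\phi=\gamma\phi,\qquad
\gamma=g\left[S(\theta,\theta)-\frac1g-\frac{d}{d\theta}\frac1g\right].
\end{equation}

Since $y<1$, the matrix $(1-U)^{-1}$ is bounded, and its entries on and below
the diagonal are positive. For $\eta>0$ the operator
${\cal K}=(1-U)^{-1}V$ thus has a bounded, strictly positive kernel with
respect to the finite measure $e^{u-\theta}du$. By Jentzsch's theorem
\cite{jentzsch}, the spectral radius of such an operator is a simple eigenvalue
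with positive right and left eigenfunctions. Let $\ell$ be the left one.
Pairing $\phi={\cal K}\phi$ with $\ell$ shows that this eigenvalue is $1$.
Equation (\ref{der}) reads
$$
(1-{\cal K})\,\partial_\theta\phi=\gamma\,(1-U)^{-1}\phi .
$$
Pairing it with $\ell$ gives $\gamma=0$, and simplicity then gives
\begin{equation}
\label{markov}
\partial_\theta\phi=-\kappa\phi,
\end{equation}
with $\kappa$ independent of $s$. For $\eta=0$ the same argument applies to the
first component, which is closed and determines the second.

At $s=\theta$ Eq.~(\ref{slowR}) gives $R(\theta,\theta)=g^2S(\theta,\theta)$,
so that $S(\theta,\theta)=kq/(1-\eta y^2)$. Also
$dr=(1-\eta y^2)\,d(1/g)$ by (\ref{ry}). The condition $\gamma=0$ becomes
\begin{equation}
\label{flowr}
\frac{dr}{d\theta}=kq-r+2\eta\bt^2g .
\end{equation}
All memory has dropped out. In terms of $y$ the equation is closed:
\begin{equation}
\label{flow}
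\Big(\frac1{y^2}-\eta\Big)\frac{dy}{d\theta}=n\,[\Phi(y)-\bt],\qquad
\Phi(y)=f(y)+\frac1n\Big(\frac1y-\eta y\Big).
\end{equation}

In a stationary state we use $\theta$ for the difference of the slow times.
By (\ref{markov}), $Q=qe^{-\kappa\theta}$ and $R=R_0e^{-\kappa\theta}$. The
slow kernels are $S=S_0e^{-\nu\theta}$ and $D=D_0e^{-\nu\theta}$, with
$\nu=1+\kappa$ and $D_0=\bt^2q$. We insert them in (\ref{slowQ}),
(\ref{slowR}) and use
$$
\int_0^\infty du\,e^{-\nu u-\kappa|\theta-u|}=
\frac{e^{-\kappa\theta}-e^{-\nu\theta}}{\nu-\kappa}
+\frac{e^{-\nu\theta}}{\nu+\kappa}.
$$
The coefficients of the two exponentials match if and only if
\begin{equation}
\label{match}
gS_0=\nu-\kappa,\qquad R_0=g(\nu-\kappa),\qquad \kappa q=g^2D_0\,\nu .
\end{equation}
Hence {\it all} the stationary spin-glass solutions are given by
\begin{equation}
\label{main}
\bt=\Phi(y),\qquad q=\frac Tn\Big(\frac1y-\eta y\Big),\qquad
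\frac{Q}{q}=\frac{R}{g}=e^{-\kappa\al(t-t')},\qquad
\kappa=\frac{y^2}{1-y^2}.
\end{equation}
The plateau lasts for a time $1/(\kappa\al)$ and then decays to zero. The slow
fluctuations have a single effective temperature \cite{ckp}, defined by
$R=-(T/T_{\rm eff})\,dQ/d\theta$:
\begin{equation}
\label{teff}
T_{\rm eff}=T_J\,[\,1+(1-\eta)\kappa\,].
\end{equation}
Asymmetry thus makes them hotter than the thermostat of the bonds.

The function $\Phi$ diverges at both ends of the interval $0<y<1$. The spin
glass therefore appears at
\begin{equation}
\label{Tc}
\frac1{T_c}=\min_{0<y<1}\Phi(y),
\end{equation}
with a nonzero $q_c$. The transition is first order for every $n>0$ and every
$\eta<1$. Since $n\Phi>1-\eta$, and $n\Phi\to1/y-\eta y$ for $n\to0$, we have
\begin{equation}
\label{smalln}
T_c<\frac{n}{1-\eta},\qquad\mbox{and}\qquad
T_c\simeq\frac{n}{1-\eta},\quad q_c\to1\quad\mbox{for } n\to0 .
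\end{equation}
Symmetric bonds provide a check. For $\eta=1$ the fast part obeys the
fluctuation-dissipation theorem, so $g=1-q$. Then (\ref{main}) reduces to
$\bt^2(1-q)[1+(n-1)q]=1$. This is the replica result of \cite{ans}, where the
transition is continuous for $n\le2$.

For fully asymmetric bonds we get $\kappa=\bt^2(1-q)^2$ and
\begin{equation}
\label{eos}
n\bt^2q(1-q)=\left[1+\bt^2(1-q)^2\right]^{1/2}.
\end{equation}
Here $\Phi$ is strictly convex, so there are exactly two solutions below $T_c$.
The condition $\Phi'=0$ gives
\begin{equation}
\label{Tc0}
n\kappa_c\sqrt{1+\kappa_c}=1,\qquad q_c=\frac{1+\kappa_c}{2+\kappa_c},\qquad
T_c=\frac1{(2+\kappa_c)\sqrt{\kappa_c}} .
\end{equation}
The equation of \cite{as} can be written as (\ref{eos}) with the exponent
$-1/2$ in place of $1/2$. It leads to $T_c\sim n^{1/3}$ and $q_c\to1/3$ at
small $n$, in contrast with (\ref{smalln}). It was obtained with $Q$ constant
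and $R=0$, which does not satisfy (\ref{match}). The two equations agree when
$\kappa\ll1$. This is the case for the largest $q$ at $T\to0$, where
$y\simeq T/n$, and so we confirm the law $1-q\simeq T^2/n$ of \cite{as}.

The exponential solution extends to $p$-spin interactions. In (\ref{kern}) one
replaces $C$ by $C^{p-1}$ and $G$ by $(p-1)C^{p-2}G$, as in \cite{cklp,ans}.
Then (\ref{match}) holds with $\nu=1+(p-1)\kappa$, $D_0=\bt^2q^{p-1}$ and
$S_0=nD_0+\eta(p-1)\bt^2q^{p-2}R_0$. With $\chi=\bt^2g^2q^{p-2}<1/(p-1)$ this
gives
\begin{equation}
\label{pspin}
\kappa=\frac{\chi}{1-(p-1)\chi},\qquad
n\bt^2gq^{p-1}=\frac{(1-\chi)\,[1-\eta(p-1)\chi]}{1-(p-1)\chi}.
\end{equation}
For $\eta=0$ the system closes algebraically. Here $g=1/r$, and the fast part
obeys $(r^2-\partial_t^2)C_f=2\delta(t)+\bt^2[(q+C_f)^{p-1}-q^{p-1}]$. Its
first integral yields
$$
r^2(1-q)^2=1+2\bt^2\left[(1-q^p)/p-q^{p-1}(1-q)\right].
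$$
We do not claim uniqueness or stability for $p>2$, and return to $p=2$.

Local stability, within the class of solutions considered above, is read off
from (\ref{flow}). A root of $\Phi(y)=\bt$ is stable if $\Phi'<0$ and unstable
if $\Phi'>0$. For $\eta=0$ the solution with the larger $q$ is stable, and the
other one is the border of its basin of attraction. The paramagnet is locally
stable at every temperature. Indeed, (\ref{flowr}) gives
$dr/d\theta<kq-\bt(1-\eta)$, so any $q<(1-\eta)T/n$ is driven to zero in a
finite slow time.

We come to the question of which phase is truly stable. It is decided by the
stationary distribution of Eqs.~(\ref{spin}), (\ref{bond}) at finite $N$, that
is, with the initial time sent to $-\infty$ {\it before} $N\to\infty$.
Introduce
\begin{equation}
\label{H}
H(t)=\al\int_{-\infty}^tdt'\,e^{-\al(t-t')}x(t')x(t')^{\top},\qquad
h=x\cdot Hx .
\end{equation}
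The matrix $H$ is non-negative, with $\tr H=1$. The quantity $h$ is the squared
overlap of the spins with their own past, averaged over the memory time of the
bonds. For $\al\to0$ it vanishes in the paramagnet. In the state (\ref{main})
it equals $q^2/(1+2\kappa)$, which tends to $1$ on the branch of largest $q$ as
$T\to0$.

We shall prove the following. {\it For every $0<\ep<1/100$ there is $c>0$,
depending only on $\ep$, such that if}
\begin{equation}
\label{cond}
0\le\eta\le1,\qquad T\le c\min(1,n),\qquad 0<\al\le\al_0(\ep,n,T),
\end{equation}
{\it then for all large $N$ any stationary distribution satisfies}
\begin{equation}
\label{true}
\Prob\{h<1-6\ep\}\le e^{-N}.
\end{equation}
As in the theory of Freidlin and Wentzell \cite{fw}, we compare the
probabilities of leaving and of entering the ordered region. Both are estimated
through differential inequalities for a few observables, an approach used for
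frozen bonds in \cite{bgj}.

Put $\Lambda=\bt\min(1,n)\ge1/c$. Then $\bt$ and $n\bt$ are at least $\Lambda$,
while $k$ and $(n\bt)^2$ are at least $n\bt\Lambda$. We take $\al\le1$ and
follow the system during the time $t_0=[6+3\ln(1/\ep)]/\al$. The constants
$K_1,K_2,K_3,L$ below depend only on $\ep$. They are chosen first, then $c$,
then $\al_0$, and finally $N$ is taken large.

The matrix $X=M-kH$ obeys (\ref{bond}) with $k=0$. It is an Ornstein-Uhlenbeck
process that does not feel the spins. For the operator norm we have the
standard estimate $\langle\|B(1)\|^2\rangle\le{\rm const}\,N$, and Doob's
inequality gives
\begin{equation}
\label{doob}
\Big\langle\sup_{t'\le t\le t'+\Delta}\|X(t)-e^{-\al(t-t')}X(t')\|\Big\rangle
\le{\rm const}\;\bt\sqrt{e^{2\al\Delta}-1}.
\end{equation}
In the stationary state it follows that
$\langle\sup_{[0,t_0]}\|X\|\rangle\le K_1\bt$. This is a supremum of centered
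Gaussian variables with variances at most $2\bt^2/N$. The Gaussian
concentration inequality \cite{adler} therefore yields
\begin{equation}
\label{gauss}
\Prob\Big\{\sup_{[0,t_0]}\|X\|>(K_1+\xi)\bt\Big\}\le e^{-N\xi^2/4}.
\end{equation}

First we show that order, once present, reinforces itself. Let $a=1-h$,
$b=1-\tr H^2$ and $v=PHx$, so that $|v|^2\le h-h^2\le1/4$. We have
$\tr H^2=h^2+2|v|^2+\tr(PHP)^2$, and the last term lies between $0$ and $a^2$.
Hence
\begin{equation}
\label{geom}
b\le2a,\qquad 2|v|^2\ge2a(1-a)-b .
\end{equation}
From $\dot H=\al(xx^\top-H)$ and It\^o's formula we get $\dot b=2\al(a-b)$ and
\begin{equation}
\label{ito}
dh=\left[\,2k|v|^2+2v\cdot Xx-2h+2/N+\al a\,\right]dt+\sqrt{8/N}\,v\cdot dW .
\end{equation}
Define $\zeta$ by $d\zeta=-\frac32k\zeta\,dt-\sqrt{8/N}\,v\cdot dW$ with
$\zeta(0)=0$. Suppose that $a(0)\le1/8$, and that afterwards
\begin{equation}
\label{good}
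\|X\|+2\le\ep k,\qquad |\zeta|\le\ep .
\end{equation}
As long as $a\le1/4$, Eqs.~(\ref{geom}), (\ref{ito}) give for
$\tilde a=a-\zeta$
$$
\frac{d\tilde a}{dt}\le k\Big(-\frac32\tilde a+b+\ep\Big),\qquad
\frac{db}{dt}\le2\al(\tilde a-b+\ep).
$$
Let $Y=5\ep+\frac14e^{-2\al t/5}$. For $k\ge2\al$ the pair $(4Y/5,Y)$ satisfies
the opposite inequalities, and initially it lies above $(\tilde a,b)$. Since
the off-diagonal coefficients are positive, it stays above. Thus
\begin{equation}
\label{contr}
a(t)\le5\ep+\frac15e^{-2\al t/5}.
\end{equation}
In particular $a$ never reaches $1/4$, and $a\le6\ep$ for
$t\ge(3/\al)\ln(1/\ep)$.

The conditions (\ref{good}) rarely fail. Cut $[0,t_0]$ into intervals of length
$1/k$. On each of them the martingale in (\ref{ito}) has quadratic variation at
most $2/(Nk)$. It therefore moves by more than $\ep/5$ from its starting value
with probability at most $2e^{-\ep^2Nk/100}$. If this happens on no interval,
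an integration by parts shows that each interval contributes at most $2\ep/5$
to $\zeta$. Then
$$
|\zeta|\le\frac{2\ep}5\Big[1+\frac1{1-e^{-3/2}}\Big]<\ep .
$$
For the condition on $X$ we use (\ref{gauss}) with $\xi=\ep n\bt/2$, which
suffices when $\Lambda$ is large. For large $N$ the probability of leaving is
thus
\begin{equation}
\label{exit}
\Prob\{a(0)\le6\ep,\ a(t_0)>6\ep\}\le\exp(-\ep^2Nn\bt\Lambda/200).
\end{equation}

Next we bound the probability of entering from below. We start from an
{\it arbitrary} state $(x,X,H)$ with $\|X(0)\|\le(K_1+3)\bt$. We shall add
forces to the noises so that $a(t_0)\le6\ep$ with probability at least $1/2$,
and then compute their cost.

Let $e$ be a unit eigenvector of $H(0)$ with the largest eigenvalue
$\lambda_0$, and let $m=e\cdot x$. To the drift of the bonds we add
\begin{equation}
\label{force}
(\dot w+\al w)\,ee^\top,\qquad w(t)=L\bt\min(1,t/t_1),\qquad
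t_1=\frac{1}{n\bt\al}.
\end{equation}
Then $X=\tilde X+w\,ee^\top$, where $\tilde X$ is the unforced process. By
(\ref{doob}) and Markov's inequality we can choose $K_2$, independent of $L$,
and $\al_0\le10^{-4}/k$, such that with probability at least $0.8$
\begin{equation}
\label{event}
\|\tilde X\|\le K_2\bt\ \mbox{ on }[0,t_0],\qquad
\|M(t)-M(t_1)\|\le10^{-3}\ \mbox{ on }[t_1,t_1+1].
\end{equation}
We work on this event. The martingale part of any fixed component of $x$ has
quadratic variation $O(1/N)$ on $[0,t_0]$. It therefore tends to zero
uniformly, in probability, as $N\to\infty$.

At the time $t_1$ we have $M(t_1)=A+E$, where
$$
A=ke^{-\al t_1}H(0)+L\bt\,ee^\top,\qquad
\|E\|\le K_2\bt+k\al t_1=(K_2+1)\bt .
$$
The symmetric matrix $A$ has the top eigenvector $e$, and a gap of at least
$L\bt$. For large $L$ exactly one eigenvalue $z$ of $M(t_1)$ lies within
$\|E\|$ of the top eigenvalue of $A$, so $z$ is real. Its unit left eigenvector
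$l$ obeys $(z-A)l=E^\top l$. The part of $l$ orthogonal to $e$ is therefore at
most $\|E\|/(L\bt-\|E\|)$ in length. We choose $L$, and the signs of $e$ and
$l$, so that $|l-e|\le10^{-3}$ and $l\cdot x(t_1)\ge0$.

From $t_1$ on we add the force $Pl$ to (\ref{spin}). It is switched off at the
time $t_2$ when $\mu=l\cdot x$ first satisfies $\mu\ge0.996$, or at $t_1+1$ if
that comes earlier. (If the bound on $E$ fails, no such force is applied.) The
drift of $\mu$ is $\Gamma\mu+F$, with
$$
\Gamma=z-x\cdot M(t_1)x-1+1/N,\qquad F=1-\mu^2+l\cdot P[M(t)-M(t_1)]x .
$$
For $|\mu|\le0.996$ we have $F\ge0.006$ and $1-m^2\ge0.005$. For large $L$ it
follows that
$$
\Gamma\ge L\bt(1-m^2)-2\|E\|-1\ge\bt .
$$
Also $\Gamma$ is bounded above independently of $N$. Hence
$\mu(t)\ge0.005\,(e^{\bt(t-t_1)}-1)/\bt-o(1)$ up to the time $t_2$. For
$\bt\ge10$ this forces $t_2<t_1+1$, and so $m(t_2)\ge0.995$.

After $t_2$ the spins remain in the cap $m>0.99$. To see this, suppose they
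have done so up to the time $t$, and let $0.99\le m\le0.99+1/k$, with
$k\ge200$. The drift of $m$ is $e\cdot PMx-(1-1/N)m$. It consists of four
parts.

(i) The term $w\,ee^\top$ gives $L\bt m(1-m^2)\ge0.009L\bt$.

(ii) The initial memory gives
$ke^{-\al t}m\,[\lambda_0-x\cdot H(0)x]\ge0$.

(iii) The matrix $\tilde X$, the memory written during $[0,t_2]$ and the It\^o
term together give at least $-(K_2+2)\bt-1$.

(iv) Each point $x'$ visited after $t_2$ lies in the cap, so
$0.96\le x\cdot x'\le1$. It contributes
$(x\cdot x')(e\cdot x'-m\,x\cdot x')\ge0.99-m\ge-1/k$. The total weight of
these points in $kH$ is at most $k$, so together they give at least $-1$.

\noindent
For large $L$ the sum is positive. To leave the cap, $m$ must then be carried
across a strip of width $1/k$ by its martingale part. The probability of this
vanishes as $N\to\infty$.

Since $t_2\le2/\al$, the definition (\ref{H}) now gives
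$$
h(6/\al)\ge(1-e^{-4})(0.96)^2>7/8 .
$$
Moreover, $\|X\|+2\le(K_2+L)\bt+2\le\ep k$ for large $\Lambda$. We may therefore
apply (\ref{contr}) from the time $6/\al$, the condition on $\zeta$ holding
with probability tending to one. Thus $a(t_0)\le6\ep$ with probability at least
$1/2$ in the forced dynamics.

The force (\ref{force}) shifts only the component $e\cdot Be$ of the bond noise,
whose variance is $(1+\eta)t\ge t$. By Girsanov's formula, the relative entropy
of the forced process with respect to the original one is
\begin{equation}
\label{cost}
I\le\frac{N}{4\al\bt^2}\int_0^{t_0}(\dot w+\al w)^2dt+\frac N4
\le\frac{NL^2}{2}(n\bt+\al t_0)+\frac N4\le K_3Nn\bt .
\end{equation}
If an event has probability $\pi'$ in the forced process and $\pi$ in the
original one, then $\pi'\ln(1/\pi)\le I+\ln2$. So from each of the initial
states considered, the original dynamics reaches $a(t_0)\le6\ep$ with
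probability at least $\frac14e^{-2K_3Nn\bt}$.

In a stationary state the two fluxes balance:
$$
\Prob\{a(0)>6\ep,\ a(t_0)\le6\ep\}=\Prob\{a(0)\le6\ep,\ a(t_0)>6\ep\}.
$$
We use the lower bound just obtained on the left and (\ref{exit}) on the right.
The states with $\|X(0)\|>(K_1+3)\bt$ are covered by (\ref{gauss}) with
$\xi=3$. The result is
\begin{equation}
\label{final}
\Prob\{a>6\ep\}\le e^{-9N/4}
+4\exp\Big[-Nn\bt\Big(\frac{\ep^2\Lambda}{200}-2K_3\Big)\Big].
\end{equation}
For large $\Lambda$, that is, for small $c$, this proves (\ref{true}). In the
range (\ref{cond}) the paramagnet can only be metastable. By (\ref{smalln}), for
$n\le1$ this range contains all $T\le c(1-\eta)T_c$, a fraction of the
spin-glass region that does not shrink as $n\to0$.

The origin of the phase can be seen from (\ref{flowr}). The following picture
is an interpretation and was not used above. The spins condense on the right
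eigenvector of a real eigenvalue $r$ of $M$ that lies outside the bulk of the
spectrum. The condensate pushes this eigenvalue outwards at the rate $kq$.
Relaxation of the bonds gives the term $-r$, and repulsion from the other
eigenvalues gives $2\eta\bt^2g$. At the edge of the bulk, $y=1$, the last two
terms add up to $-\bt(1-\eta)$. For symmetric bonds they cancel, and an
arbitrarily small condensate can sustain itself. With asymmetry a finite
condensate is needed, which explains the jump of $q$. Meanwhile the bond noise
makes the eigenvector wander, and the plateau decays. A similar picture of a
drifting fixed point was proposed in \cite{clark}.

In summary, we have solved the adiabatic dynamics of the model for
$0\le\eta<1$, corrected its transition line at $\eta=0$, and proved that the
order is truly stable at low temperature. The constant $c$ in (\ref{cond}) is
small, and we have not found the temperature at which the two phases have equal
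weight. Its calculation remains open, as do the case $\eta<0$, where the
positivity used above is lost, and the stability of the multispin solution
(\ref{pspin}).

\end{document}
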